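\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\title{Existence and cost of controls for degenerate/singular parabolic equations in domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Hyp}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We study the degenerate/singular parabolic equation
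\begin{align*}
u_t-\frac1m\sum_{i,j}\partial_i\big(m\,a_{ij}\,\partial_ju\big)+Vu=0,\qquad x\in\Omega\subset\R^n,\ t\in(0,T).
\end{align*}
Its coefficients may vanish or blow up along a curvilinear polyhedral set, with faces, edges and vertices meeting at arbitrary angles. The model in the direction normal to a face is $u_t-(x^\alpha u_x)_x-\mu x^{\alpha-2}u$, with $0\le\alpha<2$.

We prove null controllability in any time from any open set, with the optimal cost $e^{C/T}$. Time-dependent lower order terms and Lipschitz nonlinearities are allowed. In the linear case the control can also act on a small piece of a degenerate face. As a consequence, the Fleming--Viot equation on the simplex is null controllable for any number of alleles, with selection and arbitrary positive mutation rates. The proofs rest on a local Carleman estimate that holds at singular points of every codimension.
\end{abstract}

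\maketitle

\section{Introduction and main results}

The subject of this paper is the null controllability of parabolic equations whose coefficients degenerate or blow up along a set that has edges and corners. In dimension one the model is
\begin{align*}
\mathbf P_{\alpha,\mu}u:=u_t-(x^\alpha u_x)_x-\frac{\mu}{x^{2-\alpha}}u,\qquad 0\le\alpha<2,\quad \mu\le\mu(\alpha):=\frac{(1-\alpha)^2}{4}.
\end{align*}
In higher dimension the basic example is the Fleming--Viot (or Wright--Fisher) equation of population genetics \cite{EM}, whose principal part is
\begin{align*}
u_t-\sum_{i,j=1}^nx_i(\delta_{ij}-x_j)\,\partial_i\partial_ju,\qquad x_j>0,\quad x_1+\dots+x_n<1.
\end{align*}
Its diffusion matrix loses one rank on each face of the simplex and vanishes at the vertices.

For {\bf a locally distributed control}, the following results are the closest to ours.
\begin{itemize}
\item In dimension one, Carleman estimates were proved in \cite{CMV08} for $\mu=0$ and in \cite{Van} for $\mathbf P_{\alpha,\mu}$.
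\item In higher dimension, inverse-square potentials were treated for an interior pole in \cite{VZ,Erv}, for a boundary pole in \cite{Caz}, and for the distance to a smooth boundary in \cite{BZ}. The memoir \cite{CMV16} treats normal degeneracy along the smooth boundary of a plane domain. The Fleming--Viot model is one of its motivating examples, but the simplex does not meet its assumptions.
\item In the presence of a corner, we know of results for model operators on a square, such as $\partial_1(x_1^{\alpha_1}\partial_1)+\partial_2(x_2^{\alpha_2}\partial_2)$. They use either a geometric condition on the control region \cite{AAF} or, for boundary controls, separation of variables \cite{HMT}.
\end{itemize}

For {\bf a control acting on the degenerate or singular set}, the picture is as follows.
\begin{itemize}
\item Following \cite{Gue,CMV17}, Biccari, Hern\'andez-Santamar\'ia and Vancostenoble \cite{BHV} controlled $\mathbf P_{\alpha,\mu}$ from $x=0$, for $\alpha<1$ and $\mu<\mu(\alpha)$, by the moment method. They asked for a Carleman approach, in order to reach general coefficients, several degenerate or singular points and nonlinear terms.
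\item For $\Delta+\mu\dist(x,\partial\Omega)^{-2}$, Carleman estimates give null controllability from the whole boundary of a convex domain when $-3/4<\mu<0$ \cite{ESV}, and approximate controllability from an open piece of a $C^2$ boundary when $-3/4<\mu<1/4$ \cite{SV}.
\end{itemize}

We prove null controllability in every dimension for singular sets made of any finite number of intersecting pieces. We need no convexity, no separation of variables and no condition on the position of the control region. To our knowledge this is new already for the Fleming--Viot equation on a triangle, and for the heat equation with many-body inverse-square interactions.

The usual Carleman weights are built from powers of the distance to the singular set, tuned to a Hardy inequality. At a corner this distance is not smooth, and the weights of the different faces interfere. We proceed differently, and enter the singular set one stratum at a time: first the faces, then the edges, and so on down to the vertices. Near a given stratum we construct a weight whose gradient is exactly tangent to all the larger strata, so that these produce no boundary term. The Carleman computation, with large parameter $\tau$, is only performed at distance at least $K/\tau$ from the stratum. In the remaining tube we use an energy estimate. The two estimates can be joined because the weight grows by a large factor across a slightly wider tube.

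Several tools are classical. The splitting of the conjugated operator follows \cite{FI}, the chaining of local estimates follows \cite{LR}, and the final telescoping argument is that of \cite{Mil10}. A weight that combines a normal distance with the square of adapted tangential coordinates appears, for a smooth boundary, in \cite{SV}. Measures with variable exponents were introduced for the Fleming--Viot operator in \cite{EM16}.

Section \ref{s2} contains the hypotheses, the theorems and examples. In Section \ref{s3} we construct the weights and justify the integrations by parts. Section \ref{s4} deals with well-posedness. The three theorems are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}, and Section \ref{s8} lists some open questions.

\section{Problem formulation and main results}\label{s2}

\subsection{Description of the controllability problem}
Let $\Omega\subset\R^n$ be bounded, open and connected. Poles and other interior singularities are removed from $\Omega$, so they are part of $\partial\Omega$. On $\Omega$ we are given a symmetric positive definite matrix $a(x)$, a density $m(x)>0$ and a potential $V(x)$. All functions are real.

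Gradients, dot products and lengths of vector fields refer to the metric $g=a^{-1}$, so that $\nabla u\cdot\nabla v=\sum a_{ij}\partial_iu\,\partial_jv$. We put
\begin{align*}
\Div X:=\frac1m\sum_i\partial_i(mX^i),\qquad L:=\Div\nabla,\qquad \E(u,v):=\int(\nabla u\cdot\nabla v+Vuv).
\end{align*}
Space integrals are taken over $\Omega$ with respect to $m\,dx$ unless another measure is written, and $L^2:=L^2(\Omega,m\,dx)$.

Given finitely many linear forms on $\R^n$, a {\it cell} is a nonempty set obtained by prescribing the sign ($+$, $-$ or $0$) of each form. Let $\mathcal K$ be an open union of cells and $\mathbb B$ a ball centred at $0$. A {\it chart} at $p\in\overline\Omega$ is a homeomorphism $\xi$ from a neighbourhood $O$ of $p$ in $\overline\Omega$ onto $\overline{\mathcal K}\cap\mathbb B$, with $\xi(p)=0$, such that
\begin{itemize}
\item $\xi$ is a $C^1$ diffeomorphism from $O\cap\Omega$ onto $\mathcal K\cap\mathbb B$;
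\item the matrix of $g$ in the coordinates $\xi$ extends to a Lipschitz, uniformly positive definite matrix on $\mathbb B$.
\end{itemize}
A chart need not be smooth up to $\partial\Omega$. This is how degeneracy enters: think of $\xi=x^{1-\alpha/2}$.

Let $\Gamma_D\subset\partial\Omega$ be closed and let $W\ge1$ be measurable. We set
\begin{align*}
e(v):=|\nabla v|^2+Wv^2,
\end{align*}
and we say that $v\in H^1_{loc}(\Omega)$ has {\it finite energy} if $\int e(v)<\infty$. We denote by $\V_0$ the set of functions of finite energy that vanish near $\Gamma_D$, and by $\V$ its closure for the norm $(\int e(v))^{1/2}$. We work under one of the following two hypotheses.

\begin{Hyp}[constant exponents]\label{H1}
Every point of $\overline\Omega$ has a chart in which $\Gamma_D$ is a union of cells and
\begin{align*}
m\,dx=\rho\prod_j\delta_j^{\beta_j}\,d\xi,\qquad V=V_0-\sum_{j\in J}\frac{\mu_j}{\delta_j^2},\qquad W\asymp1+\sum_{j\in J}\frac1{\delta_j^2}.
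\end{align*}
Here the $\delta_j=|\Pi_j\xi|$ are the Euclidean norms of finitely many linear maps $\Pi_j$ that do not vanish in $\mathcal K$, and $J$ is a subset of the indices. The $\beta_j$ are arbitrary real numbers. The functions $\log\rho$, $V_0$ and $\mu_j$ are Lipschitz on $\mathbb B$. Moreover, for some $c,C>0$,
\begin{equation}\label{coer}
\E(v,v)+C\int v^2\ge c\int e(v),\qquad v\in\V.
\end{equation}
\end{Hyp}

Condition \eqref{coer} says that $V$ is subcritical for the Hardy inequality. It is automatic when all the sets $J$ are empty.

\begin{Hyp}[variable exponents]\label{H2}
We have $\Gamma_D=\emptyset$, $V=0$ and $W=1$. Every point of $\overline\Omega$ has a chart in which, for some $k\ge0$,
\begin{align*}
\mathcal K=\{\xi_1>0,\dots,\xi_k>0\},\qquad m\,dx=\rho\prod_{j\le k}\delta_j^{\beta_j(\xi)}\,d\xi,\qquad\delta_j=|\xi_j|,
\end{align*}
where $\log\rho$ is Lipschitz, $\beta_j\in C^{1,1}(\mathbb B)$ and $\inf\beta_j>-1$.
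\end{Hyp}

In both cases $A=-L+V$ denotes the self-adjoint operator in $L^2$ associated with $(\E,\V)$. It carries the Dirichlet condition on $\Gamma_D$ and the natural condition elsewhere. We put $\ell:=1$ under Hypothesis \ref{H1}. Under Hypothesis \ref{H2} we put $\ell:=1+|\log d|$, where $d$ is the $g$-distance to $\partial\Omega$. The lower order terms are a measurable vector field $B(x,t)$ and a measurable function $q(x,t)$ such that
\begin{equation}\label{lot}
|B|\le\Lambda\,\ell,\qquad|q|\le\Lambda\,\ell^2\,W^{1/2}.
\end{equation}

\subsubsection{Control acting away from the degenerate/singular set}
For a nonempty open set $\omega\subset\Omega$ we consider
\begin{equation}\label{pb1}
\begin{cases}
u_t+Au-\Div(Bu)+qu=h\mathbf 1_\omega,&(x,t)\in\Omega\times(0,T),\\
u(x,0)=u_0(x),&x\in\Omega.
\end{cases}
\end{equation}

\subsubsection{Control acting on the degenerate/singular set}
Under Hypothesis \ref{H1}, suppose that some $p_0\in\Gamma_D$ has a chart $\xi=(y,z)\in\R\times\R^{n-1}$ in which
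\begin{equation}\label{face}
\mathcal K=\{y>0\},\qquad\Gamma_D=\{y=0\},\qquad m\,dx=\rho\,y^\beta\,dy\,dz\ \text{ with }-1<\beta<1,\qquad J=\emptyset.
\end{equation}
For a small neighbourhood $\Gamma_0$ of $p_0$ in this face we consider
\begin{equation}\label{pb2}
\begin{cases}
u_t-Lu+Vu-\Div(Bu)+qu=0,&(x,t)\in\Omega\times(0,T),\\
u=H\mathbf 1_{\Gamma_0},&(x,t)\in\Gamma_D\times(0,T),\\
u(x,0)=u_0(x),&x\in\Omega,
\end{cases}
\end{equation}
with the natural condition on the rest of $\partial\Omega$. Solutions of both problems are defined in Section \ref{s4}.

\subsection{Main results}
The cost $\C(T)$ is the supremum, over $\|u_0\|_{L^2}=1$, of the infimum of the $L^2$ norms of the controls for which $u(T)=0$.

\begin{Theorem}\label{T1}
Assume Hypothesis \ref{H1} or \ref{H2}, and \eqref{lot}. Let $\omega\subset\Omega$ be any nonempty open set.
\begin{itemize}
\item[{\bf(i)}] {\bf Existence of a control.} For all $T>0$ and $u_0\in L^2$ there is $h\in L^2(0,T;L^2)$ such that the solution of \eqref{pb1} vanishes at time $T$.
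\item[{\bf(ii)}] {\bf Upper bound of the cost.} We have $\C(T)\le Ce^{C/T}$, where $C$ is independent of $T$ and depends on $B$ and $q$ only through $\Lambda$.
\item[{\bf(iii)}] {\bf Lower bound of the cost.} If $B=0$, $q=0$ and $\omega$ is not dense in $\Omega$, there is $c>0$ such that $\C(T)\ge ce^{c/T}$ for $T\le1$.
\item[{\bf(iv)}] {\bf Nonlinear terms.} Let $f:\R\to\R$ be globally Lipschitz and differentiable at $0$, with $f(0)=0$. Then {\rm(i)} and {\rm(ii)} remain true when $f(u)$ is added to the left-hand side of \eqref{pb1}, with $C$ depending also on $f$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T2}
Assume Hypothesis \ref{H1}, \eqref{lot} and \eqref{face}.
\begin{itemize}
\item[{\bf(i)}] {\bf Existence of a control.} For all $T>0$ and $u_0\in L^2$ there is $H\in L^2(\Gamma_0\times(0,T),dz\,dt)$ such that the solution of \eqref{pb2} vanishes at time $T$.
\item[{\bf(ii)}] {\bf Upper bound of the cost.} We have $\C(T)\le Ce^{C/T}$, where $C$ is independent of $T$ and depends on $B$ and $q$ only through $\Lambda$.
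\end{itemize}
\end{Theorem}

For the third result, put $x_0:=1-x_1-\dots-x_n$ and let $\Omega=\{x_0>0,\dots,x_n>0\}$. Given mutation rates $R_{ij}\ge0$ from allele $i$ to allele $j$, for $0\le i\ne j\le n$, the Fleming--Viot operator is
\begin{align*}
\mathcal L:=\sum_{i,j=1}^nx_i(\delta_{ij}-x_j)\big(\partial_i\partial_j+S_i(x,t)\,\partial_j\big)+\sum_{j=1}^nb_j\partial_j,\qquad b_j:=\sum_{0\le i\le n,\ i\ne j}(R_{ij}x_i-R_{ji}x_j).
\end{align*}
The selection coefficients $S_i$ are measurable, bounded, and Lipschitz in $x$ uniformly in $t$. We consider two situations.
\begin{itemize}
\item[(a)] All the rates $R_{ij}$ are positive. We then put $\vartheta_j:=b_j+R_*x_j$ for $0\le j\le n$, with a constant $R_*$ so large that $\vartheta_j>0$ on $\overline\Omega$.
\item[(b)] The rates $R_{ij}=:\vartheta_j\ge0$ do not depend on $i$. This includes the model without mutation.
\end{itemize}
Let $m:=\prod_{j=0}^nx_j^{\vartheta_j-1}$. The boundary conditions are the natural ones: absorption on the face $\{x_j=0\}$ if $\vartheta_j\equiv0$, and zero flux otherwise.

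\begin{Theorem}\label{T3}
Let $n\ge1$ and $T>0$, and let $\omega$ be a nonempty open set with $\overline\omega\subset\Omega$. In both situations {\rm(a)} and {\rm(b)}, the equations
\begin{align*}
u_t=\mathcal Lu+h\mathbf 1_\omega\quad\text{in }L^2(\Omega,m\,dx)\qquad\text{and}\qquad p_t=\mathcal L^*p+h\mathbf 1_\omega\quad\text{in }L^2(\Omega,m^{-1}dx)
\end{align*}
are null controllable in time $T$, with cost at most $Ce^{C/T}$. Here $\mathcal L^*$ is the adjoint for the Lebesgue measure.
\end{Theorem}

\subsection{Examples}
The following operators satisfy Hypothesis \ref{H1}.
\begin{enumerate}
\item {\it Degenerate/singular operators on a cube.} Let $\Omega=(0,1)^n$, $\Gamma_D=\partial\Omega$, $m=1$, $0\le\alpha_j<2$ and
\begin{align*}
a_{ij}=x_i^{\alpha_i/2}x_j^{\alpha_j/2}a^0_{ij}(x),\qquad V=-\sum_j\frac{\mu_j(x)}{x_j^{2-\alpha_j}},
\end{align*}
where $a^0\ge\mathrm{Id}$ and $\mu_j$ are Lipschitz. The coordinates $\xi_j=x_j^{1-\alpha_j/2}$ give charts, with $\beta_j=\alpha_j/(2-\alpha_j)$. If for each $j$ either $\max\mu_j<\mu(\alpha_j)$ or $\mu_j\equiv0$, then \eqref{coer} follows from the Hardy inequality $\mu(\alpha)\int_0^1x^{\alpha-2}v^2dx\le\int_0^1x^\alpha v_x^2dx$. The faces $\{x_j=1\}$ may be degenerate and singular in the same way.

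\item {\it Critical potentials and the boundary condition of \cite{BHV}.} In the previous example let $a^0=\mathrm{Id}$, and let $\mu_j\le\mu(\alpha_j)$ be constants. Put
\begin{align*}
\gamma_j:=\frac{1-\alpha_j}2-\sqrt{\mu(\alpha_j)-\mu_j},\qquad\nu_j:=\frac2{2-\alpha_j}\sqrt{\mu(\alpha_j)-\mu_j}.
\end{align*}
For the unknown $u\prod x_j^{-\gamma_j}$ we get $m=\prod x_j^{2\gamma_j}$, $V=0$ and $\beta_j=1-2\nu_j$. So Theorem \ref{T1} covers the critical values $\mu_j=\mu(\alpha_j)$. If $0<\nu_1<1$, Theorem \ref{T2} gives a control $x_1^{-\gamma_1}u=H$ on any open piece of $\{x_1=0\}$, for weak and strong degeneracy alike.

\item {\it Many-body potentials.} Let $D\subset\R^3$ be a bounded connected open polyhedron, let $\Omega$ be $D^N$ without the collision sets $\{x_i=x_j\}$, and let $\Gamma_D=\partial\Omega$. The operator $-\Delta-\mu\sum_{i<j}|x_i-x_j|^{-2}$ is covered for every $\mu$ below the best constant of the corresponding Hardy inequality.

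\item {\it Mixed boundary conditions.} Uniformly elliptic operators with Lipschitz coefficients are covered on curvilinear polyhedra, convex or not, with the Dirichlet condition on some faces and the Neumann condition on the others. An elliptic Carleman estimate for mixed conditions on a smooth boundary was proved in \cite{CR}.
\end{enumerate}

\section{Preliminary results}\label{s3}

From now on $c$ and $C$ are positive constants that may change from line to line, and $\|\cdot\|$ is the $L^2$ norm in space or in space-time, according to the context. We fix a smooth nondecreasing function $\chi_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\tau\ge1$ we put $e_\tau(v):=e(v)+\tau^2v^2$.

\subsection{Integrability near the boundary}
Variable exponents create logarithmic terms, which we control by means of a weight $M_\tau$. Under Hypothesis \ref{H1} we set $M_\tau:=1$, and the next lemma is trivial. Under Hypothesis \ref{H2} we set $M_\tau:=1+(\tau d)^{-\varepsilon}$, with $\varepsilon\in(0,1/2]$. In both cases
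\begin{equation}\label{logs}
\ell^4\le C\tau^{1/2}M_\tau,\qquad\ell\le C(\log\tau+M_\tau).
\end{equation}

\begin{Lemma}\label{L-int}
If $\varepsilon$ is small enough, then for all $\tau\ge1$
\begin{align}
\tau^2\int M_\tau v^2&\le C\int e_\tau(v),&&v\in\V,\label{M1}\\
\int M_\tau e_\tau(v)&\le C\int e_\tau(v)+C\tau^{-2}\|Av\|^2,&&v\in D(A).\label{M2}
\end{align}
\end{Lemma}

\begin{proof}
Assume Hypothesis \ref{H2} and work in a chart. For small $h>0$, let $Q$ be the intersection of $\mathcal K$ with a cube of side $2h$ centred at a point of $h\mathbb Z^n$. For $j\le k$, the $j$-th side of $Q$ either is $(0,h_j)$ with $h_j\in\{h,2h\}$, or lies in $(h,\infty)$. Summing over the indices of the first kind, put
\begin{align*}
Z:=\sum\xi_j\log(h_j/\xi_j)\,\partial_j,\qquad\varpi:=\sum\log(h_j/\xi_j).
\end{align*}
We have $|Z|\le Ch$, so $|(Z\beta_i)\log\xi_i|\le Ch(|\log h|+\varpi)$ for $i\le k$. Since $\inf\beta_j>-1$, it follows that $\Div Z\ge c\varpi-C$ on $Q$. The outward normal component of $Z$ is nonpositive on the boundary of $Q_\eta:=Q\cap\{\min_{j\le k}\xi_j>\eta h\}$, for $0<\eta<1$. Apply the divergence theorem to $f^2Z$ on $Q_\eta$ and let $\eta\to0$. This gives $\int_Q\varpi f^2\le C\int_Q(f^2+h^2|\nabla f|^2)$ for $f\in\V$, and therefore
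\begin{equation}\label{strip}
\int_{Q\setminus Q_\eta}f^2\le\frac C{|\log\eta|}\int_Q(f^2+h^2|\nabla f|^2).
\end{equation}

On the box $Q_\eta$ the density is comparable to a constant, up to factors depending only on $\eta$. Let $\bar v$ be the mean of $v$ on $Q_\eta$. For small $\eta$, inequality \eqref{strip} for $f=v-\bar v$ and the usual Poincar\'e inequality on $Q_\eta$ give
\begin{align*}
h^{-2}\int_Q(v-\bar v)^2\le\frac C{|\log\eta|}\int_Q|\nabla v|^2+C_\eta\int_{Q_\eta}|\nabla v|^2.
\end{align*}
Let $\chi$ be a cut-off function for the cube, equal to $1$ on the concentric cube of side $h$. Testing $Av$ against $\chi^2(v-\bar v)$, we get
\begin{align*}
\int\chi^2|\nabla v|^2\le Ch^{-2}\int_Q(v-\bar v)^2+Ch^2\int_Q|Av|^2.
\end{align*}
Put $F(h):=\int_{\{d<h\}}|\nabla v|^2$. We sum over boxes covering $\{d<h\}$, in finitely many charts, and fix $\eta$ small. The result is
\begin{align*}
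F(c\eta h)\le F(h)\le\tfrac12F(Ch)+C_\eta\big(F(Ch)-F(c\eta h)\big)+Ch^2\|Av\|^2.
\end{align*}
Adding $C_\eta F(c\eta h)$ to both sides (the hole-filling device of \cite{Wid}), we find $F(c\eta h)\le\vartheta F(Ch)+Ch^2\|Av\|^2$ with $\vartheta<1$. By iteration there is $\varepsilon>0$ such that
\begin{align*}
F(h)\le C(\tau h)^{2\varepsilon}\big(\|\nabla v\|^2+\tau^{-2}\|Av\|^2\big),\qquad h\le1/\tau.
\end{align*}
Similarly, \eqref{strip} shows that $F_0(h):=\int_{\{d<h\}}v^2$ satisfies $F_0(c\eta h)\le\frac12F_0(Ch)+Ch^2\|\nabla v\|^2$. Hence, after decreasing $\varepsilon$, we have $F_0(h)\le C(\tau h)^{2\varepsilon}(\|v\|^2+\tau^{-2}\|\nabla v\|^2)$. Summing over dyadic values of $\tau d$ gives \eqref{M1} and \eqref{M2}.
\end{proof}

\subsection{Tangent vector fields}\label{s-tan}
Fix a chart. We add the components of the maps $\Pi_j$ to its linear forms, which only subdivides the cells. Let $p\in\partial\Omega$ be any point of the chart, not necessarily its centre. Near $p$ we discard the forms that do not vanish at $p$, and we absorb into $\rho$ and $V_0$ the $\delta_j$ that do not vanish at $p$. We then choose affine coordinates $(y,z)\in\R^k\times\R^{n-k}$ centred at $p$, in which the remaining forms have common kernel
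\begin{align*}
\Sigma:=\{y=0\}.
\end{align*}
Here $k\ge1$. Near $p$ the set $\Sigma$ is the cell of $p$, and it lies in $\partial\Omega$. The remaining forms and the remaining $\delta_j$ depend only on $y$. Near a point $p\in\Omega$ we discard all the forms.

A locally Lipschitz vector field $X$ is called {\it tangent} if $F(X)=0$ on $\{F=0\}$ for every remaining form $F$. Equivalently, $X$ is tangent to every cell. Locally we then have $|F(X)|\le C|F|$, and so
\begin{equation}\label{tan}
|X\delta_j|\le C\delta_j,\qquad|XV|\le CW,\qquad\Div X=\sum_j(X\beta_j)\log\delta_j+O(1)=O(\ell).
\end{equation}
For $f\in C^{1,1}$, the Riemannian Hessian $\Hess f$ is defined almost everywhere and is bounded.

\begin{Lemma}\label{L-ipp}
Let $u$ and $v$ have finite energy, with $u$ supported near $p$. Let $X$ be tangent in a neighbourhood of $\supp u$.
\begin{itemize}
\item[(a)] We have $\int(v\,Xu+u\,Xv+uv\Div X)=0$.
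\item[(b)] If $u\in D(A)$ and $X=\nabla f$, then $fu\in D(A)$ and $A(fu)=fAu-2Xu-(Lf)u$.
\item[(c)] If $u\in D(A)$ and $X=\nabla f$, then
\begin{align*}
2\int Au\,Xu=\int\Big(2\Hess f(\nabla u,\nabla u)-(XV)u^2-(Lf)(|\nabla u|^2+Vu^2)\Big).
\end{align*}
\end{itemize}
\end{Lemma}

\begin{proof}
After multiplying $X$ by a cut-off function we may assume that it has compact support. Note that $\ell u\in L^2$ by \eqref{M1}.

(a) Let $\chi_N:=\prod_F\chi_0(N|F|)$. The field $\chi_Nuv\,X$ has compact support in $\Omega$, so its divergence has integral zero. By tangency, $X\chi_N$ is bounded uniformly in $N$, and it tends to $0$ almost everywhere. We conclude by dominated convergence.

(b) For $v\in\V$ we have $\E(fu,v)=\E(u,fv)+\int(u\,Xv-v\,Xu)$. It remains to use (a).

(c) For small $h>0$, the map $\phi_h:=\mathrm{Id}+hX$ is a bi-Lipschitz homeomorphism that preserves every cell, and $\delta_j\circ\phi_h=(1+O(h))\delta_j$. Its Jacobian $J_h$ relative to $m\,dx$ satisfies $|\log J_h|\le Ch\ell$. Hence $|J_h^{\pm1}-1|\le ChM_1^{1/4}$. By \eqref{M2}, the function $M_1e(u)$ is integrable. It follows that $u_\pm:=u\circ\phi_h^{\pm1}$ are bounded in $\V$, and that $(u_+-u_-)/h$ is bounded in $L^2$. Their weak limits as $h\to0$ are $u$ and $2Xu$ respectively.

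Let $\E_h$ be the form obtained from $\E$ by replacing $g$, $V$ and $m\,dx$ with their pull-backs under $\phi_h$. A change of variables gives $\E(u,u_-)=\E_h(u_+,u)$, so that
\begin{align*}
\int Au\,\frac{u_+-u_-}h=-\frac{\E_h(u_+,u)-\E(u_+,u)}h.
\end{align*}
The coefficients of $(\E_h-\E)/h$ converge almost everywhere. They are dominated by $CM_1^{1/4}$ in the gradient term and by $CWM_1^{1/4}$ in the potential term. We can therefore pass to the limit, using the weak convergence of $u_+$. On $\supp u$, the derivatives at $h=0$ of $\phi_h^*g$, $V\circ\phi_h$ and $J_h$ are $2\Hess f$, $XV$ and $Lf$. This gives (c).
\end{proof}

\subsection{Construction of the weights}
We use Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Ste} in the following form. Let $K\subset\R^n$ be closed, and let $\zeta$ be a bounded field of covectors on $K$ such that
\begin{equation}\label{whit}
|\zeta(x)-\zeta(x')|\le C|x-x'|,\qquad|\zeta(x)(x-x')|\le C|x-x'|^2,\qquad x,x'\in K.
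\end{equation}
Then there is $f\in C^{1,1}(\R^n)$, with bounded first and second derivatives, such that $f=0$ and $df=\zeta$ on $K$.

\begin{Lemma}\label{L-corr}
Let $p\in\partial\Omega$ and let $Y$ be a Lipschitz vector field near $p$. There is $f\in C^{1,1}$, vanishing on $\Sigma$, such that $Y+\nabla f$ is tangent near $p$. If $Y=0$ on $\Sigma$, then $\nabla f=0$ on $\Sigma$.
\end{Lemma}

\begin{proof}
Extend $Y$ and $g$ to $\R^n$, keeping them bounded and Lipschitz, and keeping $g$ uniformly positive. Let $K_i$ be the union of the cells of dimension at most $i$. We correct $Y$ successively for $i=\dim\Sigma,\dots,n-1$. Suppose that $Y$ is already tangent to the cells in $K_{i-1}$.

On a cell $Z$ of dimension $i$ put $\zeta:=-g(Y^\perp,\cdot)$, where $Y^\perp$ is the component of $Y$ that is $g$-orthogonal to the linear span of $Z$. This field is Lipschitz on $\overline Z$, annihilates the span of $Z$, and vanishes on $\overline Z\setminus Z$. Put $\zeta:=0$ on $K_{i-1}$. Then \eqref{whit} holds when $x$ and $x'$ lie in the same cell.

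Now let $x\in Z$, and let $x'$ lie in another cell $Z'\subset K_i$. The set $\overline Z\cap\overline{Z'}$ contains $0$ and is contained in $\overline Z\setminus Z$. For two intersecting convex polyhedra, Hoffman's bound \cite{Hof} gives $\dist(x,\overline Z\cap\overline{Z'})\le C\dist(x,\overline{Z'})$ for $x\in\overline Z$. Hence $|\zeta(x)|\le C|x-x'|$, and \eqref{whit} holds on all of $K_i$.

If $f_i$ is the Whitney extension, then $Y+\nabla f_i$ is tangent to the cells in $K_i$. We take $f=\sum f_i$. If $Y=0$ on $\Sigma$, then $\nabla f$ is both tangent and normal to $\Sigma$, so it vanishes there.
\end{proof}

We first apply the lemma to $Y=\nabla z_i$, and we replace $z_i$ by $z_i+f$. This is a $C^{1,1}$ change of coordinates near $p$ that leaves $y$ unchanged, so it preserves the hypotheses. {\it From now on the fields $\nabla z_i$ are tangent.} In particular the metric is block diagonal on $\Sigma$. We denote its $y$-block at $(0,z)$ by $G(z)$.

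\begin{Proposition}\label{P-r}
Near $p\in\partial\Omega$ there is a Lipschitz function $r\asymp|y|$, whose second derivatives are $O(1/r)$, with the following properties.
\begin{itemize}
\item[(a)] The field $\nabla r$ is tangent outside $\Sigma$. The functions $|\nabla r|^2-1$ and $\nabla r\cdot\nabla z_i$ are Lipschitz and vanish on $\Sigma$.
\item[(b)] With $b:=k-1+\sum_j\beta_j$, we have $Lr=\dfrac br+\sum_j(\nabla r\cdot\nabla\beta_j)\log\delta_j+O(1)$.
\item[(c)] Let $\lambda\ge1$, and let $v\in\V$ be supported near $p$, in the set where $r>0$ and $\lambda(r+|z|^2)\le1/2$. Then, with $C$ independent of $\lambda$,
\begin{align*}
\int e^{\lambda(r-|z|^2)}\Big(2\Hess r(\nabla v,\nabla v)-(\nabla r\cdot\nabla V)v^2\Big)\ge-C\int\big(e(v)+r^{-3}v^2\big).
\end{align*}
If $k=1$, then $\Hess r$ is bounded.
\item[(d)] If $v\in\V$ is supported near $p$, in $\{r\le h\}$ with $h$ small, then $\|v\|\le Ch\|\nabla v\|$.
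\end{itemize}
\end{Proposition}

\begin{proof}
We shall use the following remark several times. If a bounded function has gradient $O(1/|y|)$, its product with a Lipschitz function vanishing on $\Sigma$ is Lipschitz.

Whitney's theorem on $\Sigma$ gives a map $\tilde y$ of class $C^{1,1}$, with values in $\R^k$, such that $\tilde y=0$ and $d\tilde y=G(z)^{1/2}dy$ on $\Sigma$. Put $r_0:=|\tilde y|$ and $r_1:=|G(z)^{1/2}y|$. The difference $\tilde y-G^{1/2}y$ is $O(|y|^2)$, with derivatives $O(|y|)$. The fields $\nabla\tilde y_i$ are Lipschitz and equal $\sum_j(G^{-1/2})_{ij}\partial_{y_j}$ on $\Sigma$. Consequently $\sum_i\tilde y_i\nabla\tilde y_i$ differs from the Euler field $y\partial_y$ by a field that is $O(|y|^2)$, with derivatives $O(|y|)$. Thus $\nabla r_0-r_0^{-1}y\partial_y$ is Lipschitz and vanishes on $\Sigma$. Let $f$ be the correction that Lemma \ref{L-corr} gives for this field, and put $r:=r_0+f$. Then
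\begin{equation}\label{gradr}
\nabla r=\frac{y\partial_y}{r_0}+Y,\qquad r=r_0+O(|y|^2)=r_1+O(|y|^2),
\end{equation}
where $Y$ is Lipschitz, tangent, and zero on $\Sigma$.

(a) The Euler field is tangent, and $\nabla r\cdot\nabla z_i=Yz_i$. On $\Sigma$ we have $\nabla\tilde y_i\cdot\nabla\tilde y_j=\delta_{ij}$ and $\nabla f=0$. The remark above then gives the assertion on $|\nabla r|^2$.

(b) This follows from \eqref{gradr}, from \eqref{tan} for $Y$, and from the relations $y\partial_y\delta_j=\delta_j$, $y\partial_y\rho=O(r)$ and $y\partial_yr_0=r_0+O(r^2)$.

(c) By the chain rule,
\begin{equation}\label{hess}
\Hess r(\nabla v,\nabla v)=\frac{|\nabla'v|^2}{r_1}+O(|\nabla v|^2),\qquad|\nabla'v|^2:=|G^{-1/2}\partial_yv|^2-r_1^{-2}(y\partial_yv)^2.
\end{equation}
Here $\nabla'$ is the gradient along the spheres on which $r_1$ and $z$ are constant. It is zero if $k=1$. Under Hypothesis \ref{H2} we have $V=0$, and \eqref{hess} proves (c).

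Assume Hypothesis \ref{H1}. Put $m_1:=\prod\delta_j^{\beta_j}$ and $V_1:=-\sum_{j\in J}\mu_j(0,z)\delta_j^{-2}$. By \eqref{gradr} and \eqref{tan}, we have $-\nabla r\cdot\nabla V=2V_1/r_1+O(W)$. Since $\lambda r\le1$, replacing $e^{\lambda r}\rho$ by $e^{\lambda r_1}\rho(0,z)$ makes an error $O(r)$. So the integral in (c) equals
\begin{equation}\label{frozen}
\int\frac{2e^{\lambda(r_1-|z|^2)}\rho(0,z)}{r_1}\big(|\nabla'v|^2+V_1v^2\big)m_1\,dy\,dz+O\Big(\int e(v)\Big).
\end{equation}

Fix $z_0$ near $0$. Let $S$ be the part of the sphere $\{|G(z_0)^{1/2}y|=1\}$ that lies in the cone defining $\Omega$ near $p$, and let $dS$ be its surface measure. We claim that
\begin{equation}\label{link}
\int_S\big(|\nabla'w|^2+V_1w^2\big)m_1\,dS\ge-C\int_Sw^2m_1\,dS,
\end{equation}
uniformly in $z_0$, for every $w$ of finite energy on $S$ that vanishes near $\Gamma_D$. To see this, extend $w$ as a homogeneous function of $y$ of degree $0$. Fix a nonzero $\chi\in C_c^\infty((1,2)\times\R^{n-k})$. For small $h$ the function
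\begin{align*}
w(y)\,\chi\big(|G(z_0)^{1/2}y|/h,\ (z-z_0)/h\big)
\end{align*}
belongs to $\V_0$. Insert it in \eqref{coer}, divide by $h^{n-2+\sum\beta_j}$ and let $h\to0$. The coefficients are frozen at $(0,z_0)$, the term $C\int v^2$ disappears, and the variables separate. We obtain
\begin{align*}
c_1\int_S\big(|\nabla'w|^2+V_1w^2\big)m_1\,dS+c_2\int_Sw^2m_1\,dS\ge0,
\end{align*}
where $c_1\ge c$ and $c_2\le C$ are weighted integrals of $\chi^2$ and of the squared derivatives of $\chi$. This is \eqref{link}.

For $v\in\V_0$ we apply \eqref{link}, after scaling, on almost every sphere on which $r_1$ and $z$ are constant. It bounds the first term of \eqref{frozen} from below by $-C\int r^{-3}v^2$. The case $v\in\V$ follows by density.

(d) Under Hypothesis \ref{H1}, we argue on almost every ray $\{(sy,z):0<s<Ch\}$ with $|y|=1$. The measure on the ray is comparable to a multiple of $s^b\,ds$. If $b>-1$, Hardy's inequality gives $\int v^2s^bds\le C\int v_s^2s^{b+2}ds$. If $b\le-1$, finite energy forces $v\to0$ as $s\to0$, and Hardy's inequality gives $\int v^2s^{b-2}ds\le C\int v_s^2s^bds$. Either inequality implies (d). Under Hypothesis \ref{H2}, we have $d\le Ch$ on $\supp v$. We then use \eqref{M1} with $\tau=\eta/h$, for a small fixed $\eta$.
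\end{proof}

\section{Well-posedness of the controllability problems}\label{s4}

\subsection{Homogeneous boundary conditions and a source term}
Put $\mathcal Bv:=B\cdot\nabla v+qv$, so that $|\mathcal Bv|\le2\Lambda\ell^2e(v)^{1/2}$. Use \eqref{coer}, \eqref{logs} and Lemma \ref{L-int} with a large $\tau$. For every $\eta>0$ we get
\begin{equation}\label{small}
\|\ell^2v\|\le\eta\|v\|_\V+C_\eta\|v\|\quad(v\in\V),\qquad\|\mathcal Bv\|\le\eta\|Av\|+C_\eta\|v\|\quad(v\in D(A)).
\end{equation}
By the first inequality, the form $\E(u,v)+\int u\,\mathcal Bv$ and its transpose are bounded on $\V$, and coercive up to a multiple of the $L^2$ norm. We define solutions of \eqref{pb1} by
\begin{align*}
\langle u_t,v\rangle+\E(u,v)+\int u\,\mathcal Bv=\int_\omega hv,\qquad v\in\V.
\end{align*}
Lions' theorem gives a unique solution in $L^2(0,T;\V)\cap H^1(0,T;\V')\subset C([0,T];L^2)$.

The class \eqref{lot} is invariant under reversal of time. After this reversal, the adjoint equation is $\mathcal Pw=0$, where
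\begin{align*}
P:=\partial_t+A,\qquad\mathcal P:=P+\mathcal B.
\end{align*}
Its solutions satisfy
\begin{equation}\label{energy}
\|w(t_2)\|\le C\|w(t_1)\|,\qquad0\le t_2-t_1\le1.
\end{equation}
The operator $P$ has maximal $L^2$ regularity, since $A$ is self-adjoint and bounded below. By the second inequality in \eqref{small} and a Neumann series on short time intervals, so has $\mathcal P$. Thus, if $w(0)\in\V$ and $\mathcal Pw\in L^2(0,T;L^2)$, then $w\in L^2(0,T;D(A))\cap H^1(0,T;L^2)$.

\subsection{Non homogeneous boundary condition}
Assume \eqref{face}. Let $\W$ be the Hilbert space of functions of finite energy that are supported in a small closed neighbourhood of $p_0$ meeting $\partial\Omega$ inside $\Gamma_0$. Since $\beta<1$, the trace on $\{y=0\}$ is bounded from $\W$ to $L^2(dz)$. By Hardy's inequality, elements of $\W$ with zero trace belong to $\V$. The flux $\N w\in\W'$ of $w\in D(A)$ is defined by
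\begin{align*}
\langle\N w,\phi\rangle:=\int(Aw)\phi-\E(w,\phi),\qquad\phi\in\W.
\end{align*}
It depends only on the trace of $\phi$.

Our controls $H$ will be traces of functions $\phi\in L^2(0,T;\W)$. The solution of \eqref{pb2} is then defined by transposition. By maximal regularity there are unique $u\in L^2(0,T;L^2)$ and $u(T)\in\V'$ such that
\begin{align*}
\iint u\,(-w_t+Aw+\mathcal Bw)+\langle u(T),w(T)\rangle=\int u_0w(0)+\int_0^T\langle\N w,\phi\rangle\,dt
\end{align*}
for all $w\in L^2(0,T;D(A))\cap H^1(0,T;L^2)$.

\subsection{Reduction to an observability inequality}
Put $\mathcal O(v):=\|\mathbf 1_\omega v\|$ for problem \eqref{pb1}, and $\mathcal O(v):=\|\N v\|_{\W'}$ for problem \eqref{pb2}. By the usual duality argument, assertions (i) and (ii) of Theorems \ref{T1} and \ref{T2} follow from
\begin{equation}\label{obs}
\|w(T)\|^2\le e^{C/T}\int_0^T\mathcal O(w(t))^2\,dt\qquad\text{whenever }\mathcal Pw=0,\ w(0)\in\V,\ 0<T\le1.
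\end{equation}
For $T>1$, one steers the solution to zero at time $1$ and then switches the control off.

\section{Proof of Theorem \ref{T1}}\label{s5}

The proof has four steps.
\begin{itemize}
\item {\bf Step 1.} A local Carleman estimate near each point of $\overline\Omega$.
\item {\bf Step 2.} Propagation from $\omega$ to $\Omega$, and then to the cells of $\partial\Omega$ by decreasing dimension.
\item {\bf Step 3.} The observability inequality and the upper bound of the cost.
\item {\bf Step 4.} The lower bound of the cost and the nonlinear equation.
\end{itemize}

Let $\U$ be the set of functions in $L^2(\R;D(A))\cap H^1(\R;L^2)$ with compact support in time. We extend $B$ and $q$ by zero, and we write $E(v):=\iint e_\tau(v)$. Throughout, $s\ge1$ and $\theta\in C^{1,1}(\R)$ satisfy
\begin{equation}\label{theta}
|\theta'|\le s^2,\qquad|\theta''|\le s^3.
\end{equation}
No constant depends on $s$ or $\theta$. For $u\in\U$ we have $\iint u_t\,Au=0$. If $\zeta$, $\nabla\zeta$ and $\zeta_t$ are bounded, we also have the weighted energy identity
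\begin{equation}\label{agmon}
\iint\zeta^2u\,Pu=\int_\R\E(\zeta u,\zeta u)\,dt-\iint\big(|\nabla\zeta|^2+\zeta\zeta_t\big)u^2.
\end{equation}

\subsection{The local Carleman estimate}
If $p\in\partial\Omega$, we put $\psi:=r-|z|^2$. If $p\in\Omega$, we let $\psi$ be any function that is smooth in a chart, with $\psi(p)=0$ and $|\nabla\psi(p)|=1$. In both cases
\begin{align*}
\varphi:=\frac{e^{\lambda\psi}-1}\lambda,\qquad\Phi:=\tau\varphi(x)+\theta(t).
\end{align*}

\begin{Proposition}\label{P-carl}
There are $\lambda$, $C$ and a neighbourhood $O$ of $p$ such that
\begin{equation}\label{carl}
\tau\iint M_\tau e^{2\Phi}e_\tau(u)\le C\|e^\Phi\mathcal Pu\|^2
\end{equation}
for all $\tau\ge Cs$ and all $u\in\U$ supported in $O\times\R$.
\end{Proposition}

By \eqref{logs} we have $|\mathcal Bu|^2\le C\Lambda^2\tau^{1/2}M_\tau e(u)$. So it suffices to prove \eqref{carl} with $P$ in place of $\mathcal P$. We treat $p\in\partial\Omega$ first.

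\subsubsection{Estimate outside a thin tube}\label{s-out}
Put $\kappa:=e^{\lambda\psi}$ and $N:=|\nabla\psi|^2$. By Proposition \ref{P-r}(a), $N$ is Lipschitz. We restrict ourselves to a neighbourhood of $p$ in which
\begin{align*}
\lambda(r+|z|^2)\le\tfrac12,\qquad\tfrac12\le N\le2,\qquad|\nabla\psi\cdot\nabla r|\ge\tfrac12.
\end{align*}
We show that, for suitable constants $\lambda,K\ge1$ and for $\tau\ge Cs$,
\begin{equation}\label{outer}
\tau E(v)+I(v)\le C\|e^\Phi Pu\|^2,\qquad v:=e^\Phi u,\quad I(v):=\tau^2\|v/r\|^2,
\end{equation}
provided that $u$ is supported in $\{\tau r\ge K\}$. In this computation $\tau\ge4s$, the constants $c,C$ are independent of $\lambda$ and $K$, and $o(1)$ tends to $0$ as $\tau\to\infty$ for fixed $\lambda$.

By Proposition \ref{P-r}(b) and \eqref{tan}, we can write
\begin{align*}
L\psi=\frac br+\sigma+\varrho,\qquad\sigma:=\sum_j(\nabla\psi\cdot\nabla\beta_j)\log(\delta_j+\tau^{-1}),
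\end{align*}
where
\begin{equation}\label{sig}
|\varrho|+\varrho^2\le CM_\tau,\qquad|\sigma|\le C\log\tau,\qquad|\nabla\sigma|\le C(\tau+r^{-1}\log\tau).
\end{equation}
Under Hypothesis \ref{H1}, $\sigma=0$ and $\varrho$ is bounded. The field $X:=\nabla\Phi=\tau\kappa\nabla\psi$ is tangent outside $\Sigma$. We put
\begin{align*}
U:=\tau^2\kappa^2N+\theta',\qquad\pi_0:=\tau\kappa\Big(2\lambda N+\frac br+\sigma\Big),\qquad\pi:=\pi_0-L\Phi=\tau\kappa(\lambda N-\varrho).
\end{align*}
By Lemma \ref{L-ipp}(b), $v\in\U$ and
\begin{equation}\label{split}
e^\Phi Pu+\pi v=P_1v+P_2v,\qquad P_1v:=Av-Uv,\qquad P_2v:=v_t+2Xv+\pi_0v.
\end{equation}
Since $|U|\le C\tau^2$, Lemma \ref{L-int} gives
\begin{equation}\label{errs}
\|\pi v\|^2\le C\lambda^2E(v),\qquad\tau\iint M_\tau e_\tau(v)\le C\tau E(v)+C\tau^{-1}\|P_1v\|^2.
\end{equation}
Lemma \ref{L-ipp}(a) for the field $X/r$ gives $\iint(P_2v-\pi v)\,v/r=\iint(Xr)\,v^2/r^2$. The function $Xr$ has constant sign, and $|Xr|\ge c\tau$. Hence
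\begin{equation}\label{hardyflow}
I(v)\le C\big(\|P_2v\|^2+\|\pi v\|^2\big).
\end{equation}

By Lemma \ref{L-ipp}(a) and (c), we have $\iint P_1v\,P_2v=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&:=\iint\big(XU-\pi U+\tfrac12\theta''\big)v^2,&T_2&:=\iint\pi\big(|\nabla v|^2+Vv^2\big),\\
T_3&:=\iint\big(2\Hess\Phi(\nabla v,\nabla v)-(XV)v^2\big),&T_4&:=\iint v\,\nabla\pi_0\cdot\nabla v.
\end{align*}
We bound these four terms from below. First,
\begin{align*}
XU-\pi U=\lambda\tau\kappa N\big(\tau^2\kappa^2N-\theta'\big)+O(\tau^3M_\tau).
\end{align*}
Here $\kappa^2N\ge1/6$ and $|\theta'|\le\tau^2/16$, so
\begin{align*}
T_1\ge c\lambda\tau^3\|v\|^2-C\tau^3\iint M_\tau v^2.
\end{align*}
Next we apply \eqref{coer} to $(\kappa N)^{1/2}v$. The factor $(\kappa N)^{1/2}$ has gradient $O(\lambda)$, and we find
\begin{align*}
T_2\ge c\lambda\tau\iint e(v)-C\lambda^3\tau\|v\|^2-C\tau\iint M_\tau e(v).
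\end{align*}
For the third term, $\Hess\Phi=\tau\kappa(\lambda\,d\psi\otimes d\psi+\Hess\psi)\ge\tau\kappa\Hess\psi$. The contribution of $|z|^2$ is $O(\tau\iint e(v))$ by \eqref{tan}. Proposition \ref{P-r}(c) and the bound $\tau r\ge K$ therefore give
\begin{align*}
T_3\ge-C\tau\iint\big(e(v)+r^{-3}v^2\big)\ge-C\tau E(v)-CK^{-1}I(v).
\end{align*}
Finally, \eqref{sig} gives
\begin{align*}
\nabla\pi_0=-\tau\kappa b\,r^{-2}\nabla r+O\big(\tau^2+\lambda^2\tau r^{-1}\log\tau\big).
\end{align*}
The remainder contributes at most $C\tau E(v)+C\lambda^2(\log\tau)I(v)^{1/2}E(v)^{1/2}$ to $|T_4|$. By Lemma \ref{L-ipp}(a), the main term contributes $\frac\tau2\iint\Div(\kappa b\,r^{-2}\nabla r)\,v^2$. This divergence is $O(r^{-3}+r^{-2}\ell)$, hence $O(r^{-3}+r^{-2}\log\tau+\tau^2M_\tau)$ by \eqref{logs}. Using \eqref{M1} we get
\begin{align*}
T_4\ge-\big(C+o(1)\big)\tau E(v)-\big(CK^{-1}+o(1)\big)I(v).
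\end{align*}

Adding the four bounds and using \eqref{errs}, we obtain
\begin{align*}
\iint P_1v\,P_2v\ge\big(c\lambda-C-o(1)\big)\tau E(v)-\big(CK^{-1}+o(1)\big)I(v)-C\tau^{-1}\|P_1v\|^2.
\end{align*}
Now take the squared norm of \eqref{split}. We fix $\lambda$ such that $c\lambda-C\ge2$. We then fix $K$ so large that, by \eqref{hardyflow}, the term in $I(v)$ is absorbed by $\frac12\|P_2v\|^2+\|\pi v\|^2$. Since $\|\pi v\|^2=o(1)\tau E(v)$, inequality \eqref{outer} follows for large $\tau$.

If $p\in\Omega$, the functions $L\psi$, $\Hess\psi$, $\nabla V$ and $M_\tau$ are bounded near $p$. The same computation applies on a neighbourhood where $\lambda|\psi|\le1/2$, with $\sigma=0$ and with all terms containing $r$ deleted. It proves Proposition \ref{P-carl} in this case.

\subsubsection{Estimate inside the tube}
Now $\lambda$ and $K$ are fixed, and $u$ may have support up to $\Sigma$. Let $R\ge2K$ be a parameter. Until it is fixed, constants are independent of $R$. Let $\Phi_0$ be defined like $\Phi$, with $\psi$ replaced by $-|z|^2$. Then
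\begin{equation}\label{gap}
c\tau r\le\Phi-\Phi_0\le C\tau r,\qquad|\nabla\Phi_0|\le C\tau|z|.
\end{equation}
We put
\begin{align*}
\chi:=\chi_0(\tau r/K),\qquad v:=e^\Phi\chi u,\qquad\zeta:=e^{\Phi_0}\big(1-\chi_0(\tau r/R)\big),\qquad v_0:=\zeta u.
\end{align*}
We have $|\nabla\chi|\le C\tau$ and $|L\chi|^2\le C\tau^4M_\tau$. Both functions vanish for $\tau r>2K$. On the set $\{\tau r\le2K\}$ we have $v_0=e^{\Phi_0}u$ and $\Phi-\Phi_0\le C$. So \eqref{outer} for $\chi u$, together with \eqref{M1} for $v_0$, gives
\begin{equation}\label{a1}
\tau E(v)+I(v)\le C\|e^\Phi Pu\|^2+C\tau^2E(v_0).
\end{equation}

The function $v_0$ is supported in $\{r\le2R/\tau\}$. For $\tau/R$ large, \eqref{coer} and Proposition \ref{P-r}(d) give
\begin{align*}
\E(v_0,v_0)\ge c\int\big(e(v_0)+\tau^2R^{-2}v_0^2\big).
\end{align*}
On the shell $\{R\le\tau r\le2R\}$ we have $\chi=1$ and $e^{2\Phi_0}\le e^{-cR}e^{2\Phi}$, by \eqref{gap}. Hence
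\begin{align*}
\big(|\nabla\zeta|^2+\zeta\zeta_t\big)u^2\le\big(C\tau^2|z|^2+s^2\big)v_0^2+Ce^{-cR}\,v^2/r^2.
\end{align*}
Suppose that $R|z|$ is small on $O$ and that $Rs/\tau$ is small. Then the term in $v_0^2$ can be absorbed in \eqref{agmon}, and the Cauchy--Schwarz inequality gives
\begin{align*}
\iint\big(e(v_0)+\tau^2R^{-2}v_0^2\big)\le CR^2\tau^{-2}\|e^\Phi Pu\|^2+Ce^{-cR}\tau^{-2}I(v).
\end{align*}
Consequently
\begin{equation}\label{a2}
\tau^2E(v_0)\le CR^4\|e^\Phi Pu\|^2+CR^2e^{-cR}I(v).
\end{equation}
Insert \eqref{a2} in \eqref{a1}. We fix $R$ so large that the term in $I(v)$ is absorbed. Only then do we shrink $O$ and increase the lower bound for $\tau/s$. We obtain $\tau E(v)+\tau^2E(v_0)\le C\|e^\Phi Pu\|^2$. Using $v$ where $\tau r\ge2K$ and $v_0$ elsewhere, we conclude that
\begin{equation}\label{a3}
\tau\iint e^{2\Phi}e_\tau(u)\le C\|e^\Phi Pu\|^2.
\end{equation}

It remains to insert the factor $M_\tau$. Let $\tilde\Phi$ be defined like $\Phi$, with $r$ replaced by $r\chi_0(\tau r)$. Its gradient is tangent, and
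\begin{align*}
|\tilde\Phi-\Phi|\le C,\qquad|\nabla\tilde\Phi|\le C\tau,\qquad|L\tilde\Phi|^2\le C\tau^4M_\tau.
\end{align*}
So $\tilde v:=e^{\tilde\Phi}u$ belongs to $\U$. By Lemma \ref{L-ipp}(b) and \eqref{M1},
\begin{align*}
\|A\tilde v\|^2\le\|P\tilde v\|^2\le C\|e^\Phi Pu\|^2+C\tau^2E(\tilde v).
\end{align*}
Now \eqref{M2} for $\tilde v$ and \eqref{a3} give \eqref{carl}. This proves Proposition \ref{P-carl}.\qed

\subsection{Propagation to the whole domain}\label{s-prop}
For $O\subset\overline\Omega$ and $u\in\U$ put
\begin{align*}
[u]_O^2:=\iint_{(O\cap\Omega)\times\R}e^{2\theta}\big(|\nabla u|^2+\ell^2u^2\big),\qquad\mathcal D(u)^2:=\|e^\theta\mathcal Pu\|^2+\int_\R e^{2\theta}\mathcal O(u(t))^2\,dt.
\end{align*}
We say that $O$ is {\it observed} if there are $c,C>0$ such that
\begin{equation}\label{observed}
[u]_O\le Ce^{C\tau}\mathcal D(u)+Ce^{-c\tau}[u]_\Omega
\end{equation}
for all $s,\theta$ as in \eqref{theta}, all $\tau\ge Cs$ and all $u\in\U$. A finite union of observed sets is observed. A point is called {\it good} if it has an observed neighbourhood in $\overline\Omega$.

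\begin{Lemma}\label{L-prop}
Let $p$ and $\psi$ be as in Proposition \ref{P-carl}. Suppose that every point of $\overline\Omega\setminus\{p\}$ near $p$ at which $\psi\ge0$ is good. Then $p$ is good.
\end{Lemma}

\begin{proof}
Let $\chi$ be a cut-off function with small support, equal to $1$ near $p$, whose gradient is tangent. If $p\in\partial\Omega$, we take the product of a function of $r$ and a function of $z$. By compactness, $\overline\Omega\cap\supp\nabla\chi$ is covered by an observed set $O_1$ and by a set $\{\varphi\le-2\delta\}$, for some $\delta>0$. Let $O_2$ be a neighbourhood of $p$ on which $\chi=1$ and $\varphi\ge-\delta$. We have $|\mathcal P(\chi u)-\chi\mathcal Pu|\le C(|\nabla u|+\ell|u|)$, and this difference is supported in $\supp\nabla\chi$. So \eqref{carl} for $\chi u$ gives
\begin{align*}
[u]_{O_2}\le Ce^{C\tau}\big(\mathcal D(u)+[u]_{O_1}\big)+Ce^{-\delta\tau}[u]_\Omega.
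\end{align*}
We insert \eqref{observed} for $O_1$, with $\tau$ replaced by a large multiple of $\tau$. This shows that $O_2$ is observed.
\end{proof}

{\it Points of $\omega$ are good.} Indeed, take $\zeta=e^\theta\chi$ in \eqref{agmon}, with $\chi\in C_c^\infty(\omega)$. This gives $[u]_{\{\chi=1\}}\le Cs\,\mathcal D(u)$.

{\it Points of $\Omega$ are good.} The good points form an open set, and $\Omega$ is connected. If the claim were false, we could find, in some chart, a closed ball contained in $\Omega$ all of whose points are good except for one point $p$ of its boundary. Let $\psi$ be the quadratic function that is positive inside this ball, vanishes on its boundary, and has $|\nabla\psi(p)|=1$. Lemma \ref{L-prop} gives a contradiction.

{\it Points of $\partial\Omega$ are good.} Fix a chart, and argue by downward induction on the dimension of its cells. Points of $\overline\Omega$ in cells of dimension $n$ belong to $\Omega$. Let $p\in\partial\Omega$, and suppose that all points of $\overline\Omega$ in cells of larger dimension than that of $p$ are good. Near $p$, these are exactly the points with $r>0$. Any point other than $p$ at which $r-|z|^2\ge0$ has $r>0$. So Lemma \ref{L-prop} applies.

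Since $\overline\Omega$ is compact, it is observed. Taking for $\tau$ a large multiple of $s$ in \eqref{observed}, we reach the global estimate
\begin{equation}\label{global}
\|e^\theta u\|\le[u]_\Omega\le e^{Cs}\,\mathcal D(u),\qquad u\in\U.
\end{equation}

\subsection{Existence of the control and upper bound of the cost}\label{s-cost}
Let $w$ and $T$ be as in \eqref{obs}, let $0<h\le T/2$, and let $s\ge2/h$. On $[h,2h]$ we put
\begin{align*}
\theta(t):=-\frac{s^2}h\Big(t-\frac{3h}2\Big)^2,
\end{align*}
and we extend $\theta$ by its tangent lines. Then \eqref{theta} holds. Let $\chi\in C_c^\infty(h,2h)$ equal $1$ for $|t-3h/2|\le h/4$, with $0\le\chi\le1$ and $|\chi'|\le C/h$. We apply \eqref{global} to $u=\chi w$, for which $\mathcal Pu=\chi'w$.

On $\supp\chi'$ we have $\theta\le-s^2h/16$. For $|t-3h/2|\le1/(2s)$ we have $\chi=1$ and $\theta\ge-s$. In view of \eqref{energy} and $1/h\le s$, there is $C_1\ge1$ such that
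\begin{align*}
e^{-C_1s}\|w(2h)\|^2\le\int_h^{2h}\mathcal O(w(t))^2\,dt+e^{-s^2h/8}\|w(h)\|^2.
\end{align*}
Choose $s=16C_1/h$ and put $C_2:=16C_1^2$. The inequality becomes
\begin{align*}
e^{-C_2/h}\|w(2h)\|^2-e^{-2C_2/h}\|w(h)\|^2\le\int_h^{2h}\mathcal O(w(t))^2\,dt.
\end{align*}
We sum over $h=2^{-j}T$, $j\ge1$. The left-hand side telescopes to $e^{-2C_2/T}\|w(T)\|^2$. This proves \eqref{obs}, and hence (i) and (ii).

\subsection{Lower bound of the cost and nonlinear terms}
For (iii) we use a Gaussian bound, as in \cite{Mil04}. Choose a nonzero $w_0\in C_c^\infty(\Omega\setminus\overline\omega)$. There are $\delta>0$ and a bounded function $\phi$, with $|\nabla\phi|\le1$, that equals $0$ on $\supp w_0$ and $\delta$ on $\omega$. For $w(t)=e^{-tA}w_0$, the computation behind \eqref{agmon} gives
\begin{align*}
\frac d{dt}\|e^{\tau\phi}w\|^2\le(2\tau^2+C)\|e^{\tau\phi}w\|^2.
\end{align*}
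With $\tau=\delta/(2T)$ we get $\|\mathbf 1_\omega w(t)\|\le Ce^{-\delta^2/(4T)}$ for $t\le T\le1$. On the other hand $\|w(T)\|\ge c$. By duality, $\C(T)\ge ce^{\delta^2/(4T)}$.

For (iv) we first check that $\V$ is compactly embedded in $L^2$. Let $v_i\rightharpoonup0$ in $\V$. Then $v_i\to0$ in $L^2$ near every point of $\Omega$. As before we argue by downward induction on the dimension of the cells. Near $p\in\partial\Omega$, apply Proposition \ref{P-r}(d) to $\chi(z)(1-\chi_0(r/h))v_i$, where $\chi$ is a fixed cut-off function. By the induction hypothesis, $v_i\to0$ in $L^2$ on $\{r\ge h\}$. So the upper limit of the $L^2$ norms of $v_i$ near $p$ is at most $Ch$. Since $h$ is arbitrary, the embedding is compact.

For $\bar u\in L^2(0,T;L^2)$, consider \eqref{pb1} with $q$ replaced by $q+f(\bar u)/\bar u$. The quotient is a bounded continuous function of $\bar u$. Let $\mathcal S(\bar u)$ be the set of solutions with $u(T)=0$ and $\|h\|\le Ce^{C/T}\|u_0\|$. By (ii) it is nonempty, with $C$ independent of $\bar u$, and it is convex. All these sets lie in one bounded subset of $L^2(0,T;\V)\cap H^1(0,T;\V')$. By the Aubin--Lions lemma, this subset is relatively compact in $L^2(0,T;L^2)$. The graph of $\mathcal S$ is closed, by dominated convergence. The Kakutani--Fan theorem gives $u\in\mathcal S(u)$, which proves (iv).\qed

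\section{Proof of Theorem \ref{T2}}\label{s6}

Now $\mathcal O(v)=\|\N v\|_{\W'}$. Sections \ref{s-prop} and \ref{s-cost} used the set $\omega$ only to produce one good point. It is therefore enough to prove that $p_0$ is good. We do this in three steps.
\begin{itemize}
\item {\bf Step 1.} Unique continuation for the operator with frozen coefficients.
\item {\bf Step 2.} An estimate in a boundary layer of width of order $1/\tau$.
\item {\bf Step 3.} A Carleman estimate with a boundary term.
\end{itemize}
We use the coordinates of Section \ref{s3} at $p_0$, so that $g$ is block diagonal on $\{y=0\}$.

\subsection{The frozen operator}
Fix $K'>0$, and for $1\le i\le2$ put
\begin{align*}
Q_i:=\{0<y<iK',\ |z|<i,\ |t|<i\}.
\end{align*}

\begin{Lemma}\label{L-uc}
Let $G>0$, and let $(a^{jl})$ be a constant positive definite matrix. Let $u$ and its spatial derivatives belong to $L^2(Q_i,y^\beta dy\,dz\,dt)$ for all $i<2$, and let $u$ have zero trace on $\{y=0\}$. Suppose that
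\begin{align*}
\int_{Q_2}\Big(-u\phi_t+G^{-1}u_y\phi_y+\sum a^{jl}u_{z_j}\phi_{z_l}\Big)y^\beta\,dy\,dz\,dt=0
\end{align*}
for all smooth $\phi$ with compact support in $\{0\le y<2K',\ |z|<2,\ |t|<2\}$. Then $u=0$.
\end{Lemma}

\begin{proof}
This is a Holmgren-type argument. For a test function $\zeta(z,t)$, put $U_\zeta(y):=\int u\zeta\,dz\,dt$. With $D:=-G(\partial_t+\sum a^{jl}\partial_{z_j}\partial_{z_l})$, the hypotheses give
\begin{align*}
U_\zeta(y)=\int_0^yy_1^{-\beta}\int_0^{y_1}y_2^\beta\,U_{D\zeta}(y_2)\,dy_2\,dy_1.
\end{align*}
This integral operator is positive, and it maps $y^{2j}$ to $y^{2j+2}/((2j+2)(2j+1+\beta))$. Since $\beta<1$, we have $|U_\zeta|\le C\sup|\zeta|$ on $(0,K')$ for $\zeta$ supported in a fixed compact set. By iteration,
\begin{align*}
|U_\zeta(y)|\le C\,\frac{(Cy^2)^N}{N!^2}\,\sup|D^N\zeta|.
\end{align*}
Let $Z$ be a compact subset of $\{|z|<2,\ |t|<2\}$. By \cite[Theorem 1.4.2]{Hor}, there are test functions $0\le\chi_N\le1$, equal to $1$ on $Z$ and supported in a fixed compact set, whose derivatives of order $j\le2N$ are bounded by $(CN)^j$. For every polynomial $\mathsf p(z,t)$ we then have $|U_{\chi_N\mathsf p}(y)|\le C_{\mathsf p}(Cy^2)^N$, where $C$ does not depend on $\mathsf p$.

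Let $\chi_\infty$ be a weak-$*$ limit point of $(\chi_N)$. For small $y$, the compactly supported function $\chi_\infty u(y,\cdot,\cdot)$ is orthogonal to all polynomials. So $u(y,\cdot,\cdot)=0$ on $Z$ for small $y$. In $\{y>0\}$, $u$ solves a parabolic equation with analytic coefficients, so it is analytic in the space variables. Hence $u=0$.
\end{proof}

\subsection{Estimate in the boundary layer}
For $z_0$ near $0$ and $t_0\in\R$, let $Q_i^\tau$ be the image of $Q_i$ under $(y,z,t)\mapsto(y/\tau,\ z_0+z/\tau,\ t_0+t/\tau^2)$. Put
\begin{align*}
\mathsf n(u,Q_2^\tau):=\sup\Big\{\int_\R\langle\N u,\phi\rangle\,dt\ \Big|\ \phi\in L^2(\R;\W),\ \supp\phi\subset\overline{Q_2^\tau},\ E(\phi)\le1\Big\}.
\end{align*}

\begin{Lemma}\label{L-layer}
For every $\eta>0$ there is $C_\eta$ such that, for all $\tau\ge C_\eta$, all $(z_0,t_0)$ and all $u\in\U$,
\begin{align*}
\iint_{Q_1^\tau}e_\tau(u)\le\eta\tau^2\iint_{Q_2^\tau}u^2+C_\eta\Big(\tau^{-2}\iint_{Q_2^\tau}|Pu|^2+\mathsf n(u,Q_2^\tau)^2\Big).
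\end{align*}
\end{Lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\tau\to\infty$ and with $z_0$ convergent. We rescale them to $Q_2$, and normalize them so that the left-hand side equals $1$ in the new variables. They are then bounded in $L^2(Q_2,y^\beta)$, and their source terms and fluxes tend to $0$. The rescaled metric and the rescaled factor $\rho$ converge uniformly to constants, and the rescaled potential tends to $0$.

By \eqref{agmon}, the spatial gradients are bounded in $L^2(Q_i,y^\beta)$ for $i<2$. By the equation and the Aubin--Lions lemma, a subsequence converges in $L^2_{loc}(Q_2)$. By Hardy's inequality, the squared norms on $Q_i\cap\{y<\delta\}$ are $O(\delta^2)$. So the subsequence converges in $L^2(Q_i,y^\beta)$ for $i<2$. Its limit satisfies the hypotheses of Lemma \ref{L-uc}, and is therefore zero. A second use of \eqref{agmon} shows that the gradients tend to $0$ in $L^2(Q_1,y^\beta)$. This contradicts the normalization.
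\end{proof}

\subsection{The boundary Carleman estimate}
We define $\varphi$ and $\Phi$ as before, but with
\begin{align*}
\psi:=-r-|z|^2.
\end{align*}
Here $k=1$ and $V$ is Lipschitz, so $\Hess\psi$ and $\nabla V$ are bounded. Hence $T_3\ge-C\tau E(v)$. The rest of Section \ref{s-out} does not depend on the sign in front of $r$. So \eqref{outer} holds for suitable $\lambda$ and $K$.

Choose $K'$ such that $\tau r\le2K$ implies $\tau y<K'$. Let $u\in\U$ be supported near $p_0$, and put
\begin{align*}
v:=e^\Phi\chi_0(\tau r/K)u,\qquad\mathcal J:=\tau^2\iint_{\{\tau y<K'\}}e^{2\Phi}e_\tau(u).
\end{align*}
As in \eqref{a1}, we have
\begin{align*}
\tau E(v)+I(v)\le C\|e^\Phi Pu\|^2+C\mathcal J.
\end{align*}
Cover $\supp u\cap\{\tau y<K'\}$ by boxes $Q_1^\tau$ such that the boxes $Q_2^\tau$ have bounded overlap. On each $Q_2^\tau$ the oscillations of $\Phi$ and $\theta$ are bounded, and $\Phi\le\theta$. We multiply the inequality of Lemma \ref{L-layer} by $\tau^2e^{2\Phi(0,z_0,t_0)}$ and sum over the boxes. Linear combinations of the test functions of the different boxes show that
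\begin{align*}
\sum e^{2\theta(t_0)}\,\mathsf n(u,Q_2^\tau)^2\le C\int_\R e^{2\theta}\mathcal O(u)^2\,dt.
\end{align*}
On $\{K'\le\tau y<2K'\}$ we have $\tau^4e^{2\Phi}u^2\le C\tau^2v^2/r^2$. We therefore get
\begin{align*}
\mathcal J\le C\eta\big(\mathcal J+I(v)\big)+C_\eta\Big(\|e^\Phi Pu\|^2+\tau^2\int_\R e^{2\theta}\mathcal O(u)^2\,dt\Big).
\end{align*}
We fix $\eta$ small, combine this with the bound for $\tau E(v)+I(v)$, and absorb the lower order terms. For $\tau\ge Cs$ the result is
\begin{equation}\label{bcarl}
\tau\iint e^{2\Phi}e_\tau(u)\le C\|e^\Phi\mathcal Pu\|^2+C\tau^2\int_\R e^{2\theta}\|\N u\|_{\W'}^2\,dt.
\end{equation}

Finally let $u\in\U$ be arbitrary, and let $\chi$ be the cut-off function from the proof of Lemma \ref{L-prop}. By Lemma \ref{L-ipp}(a) and (b), we have $\langle\N(\chi u),\phi\rangle=\langle\N u,\chi\phi\rangle$. Hence $\mathcal O(\chi u)\le C\mathcal O(u)$. Moreover $\varphi\le-2\delta$ on $\overline\Omega\cap\supp\nabla\chi$, for some $\delta>0$. So \eqref{bcarl} for $\chi u$ gives \eqref{observed} for a neighbourhood of $p_0$. Thus $p_0$ is good, and Theorem \ref{T2} follows.\qed

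\section{Proof of Theorem \ref{T3}}\label{s7}

We take $a_{ij}=x_i(\delta_{ij}-x_j)$, $V=0$, $W=1$ and $\Gamma_D=\emptyset$. Then
\begin{align*}
\nabla x_i\cdot\nabla x_j=x_i(\delta_{ij}-x_j)\qquad\text{for all }0\le i,j\le n.
\end{align*}
Near a given point of $\overline\Omega$ we may permute the alleles so that $x_0>0$. In the coordinates $\xi_j=\sqrt{x_j}$, $1\le j\le n$, we have
\begin{align*}
\nabla\xi_i\cdot\nabla\xi_j=\tfrac14(\delta_{ij}-\xi_i\xi_j),\qquad m\,dx=2^nx_0^{\vartheta_0-1}\prod_{j=1}^n\xi_j^{2\vartheta_j-1}\,d\xi.
\end{align*}
This matrix is smooth and positive definite, because $|\xi|<1$. After a translation we obtain a chart with exponents $\beta_j=2\vartheta_j-1$. So Hypothesis \ref{H2} holds in situation (a), and Hypothesis \ref{H1} holds in situation (b). If $\vartheta_j\equiv0$, then $\beta_j=-1$, and functions of finite energy vanish on $\{x_j=0\}$. On the other faces we get the zero flux condition.

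A direct computation gives
\begin{align*}
\sum_{i,j=1}^n(\partial_ia_{ij})\,\partial_j=\sum_{j=0}^n\nabla\log x_j,\qquad\sum_{j=1}^nb_j\partial_j=\sum_{j=0}^n\vartheta_j\nabla\log x_j.
\end{align*}
It follows that
\begin{align*}
-\mathcal L=-L+B\cdot\nabla,\qquad B:=\sum_{j=0}^n(\log x_j)\nabla\vartheta_j-\sum_{i=1}^nS_i\nabla x_i.
\end{align*}
The first sum vanishes in situation (b). The functions $\vartheta_j$ are affine, the fields $\nabla x_i$ are tangent, and the products $\nabla x_i\cdot\nabla\log x_j$ are bounded. Therefore
\begin{align*}
|B|\le C\ell,\qquad|B\xi_j|\le C\ell\,\xi_j,\qquad|\Div B|\le C\ell^2.
\end{align*}
With these bounds, the proof of Lemma \ref{L-ipp}(a) applies to $B$. By a partition of unity,
\begin{align*}
\int(B\cdot\nabla u)\,v=-\int u\,(B\cdot\nabla v+v\Div B),\qquad u,v\in\V.
\end{align*}
So the first equation of Theorem \ref{T3} is \eqref{pb1} with coefficients $(-B,-\Div B)$. For $u=p/m$, the second equation is \eqref{pb1} with coefficients $(B,0)$ and control $h/m$. Both pairs satisfy \eqref{lot}, and Theorem \ref{T1} applies.\qed

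\section{Final comments and open questions}\label{s8}

We have shown that edges and corners of the degenerate or singular set change neither the null controllability of the equation nor the order of its cost in small time. The following cases remain outside our results.

\begin{enumerate}
\item In Theorem \ref{T3} we do not treat mutation matrices that have some zero entries and are not of type (b). An exponent $\beta_j$ can then reach the value $-1$ on part of a face, and the proof of Lemma \ref{L-int} breaks down.

\item For $\mathbf P_{\alpha,\mu}$, Theorem \ref{T2} requires $0<\nu<1$. This is the range in which the two boundary behaviours are distinct powers that both belong to $L^2$. Other values of $\nu$ need another notion of boundary control, and we have not considered them.

\item Our charts exclude cusps. They also exclude faces on which the tangential diffusion vanishes, as in the fully degenerate equations studied in \cite{YGZ}.

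\item Unlike \cite{BHV}, we do not track the dependence of the cost on $\alpha$ and $\mu$. For the Fleming--Viot equation it would be interesting to know how the cost grows with the number of alleles.
\end{enumerate}

\end{document}
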